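# A short case-free proof of Lusztig's isomorphism theorem with unequal parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be the generic Iwahori–Hecke algebra of a finite Coxeter group $W$ over $A=\mathbb Q[v_s^{\pm1}]$. We give a short, uniform proof that there is a homomorphism $H\to A[W]$ which specialises to the identity at $v_s=1$. The proof uses one linear differential equation and the Phragmén–Lindelöf principle. From Kazhdan–Lusztig theory it needs only the existence of the basis.

## 1. Introduction

Let $(W,S)$ be a finite Coxeter system and $F$ a field of characteristic zero. Let $A=F[v_s^{\pm1}\mid s\in S]$, where the $v_s$ are indeterminates, identified for conjugate generators. Let $K$ be the fraction field of $A$. The Hecke algebra $H$ has an $A$-basis $(T_w)_{w\in W}$, with
$$T_sT_w=T_{sw}\quad\text{if }l(sw)>l(w),\qquad (T_s-v_s)(T_s+v_s^{-1})=0 .$$

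**Theorem 1 (Lusztig, Geck).** *There is an $A$-algebra homomorphism $\psi:H\to A[W]$ such that*

(a) *the specialisation of $\psi$ at $v_s=1$ $(s\in S)$ is the identity of $F[W]$;*

(b) *$\psi$ induces an isomorphism $K\otimes_AH\to K[W]$.*

### Previous work

After work of Tits and Benson–Curtis, Lusztig [L1] proved Theorem 1 for Weyl groups with equal parameters. Geck [G2] proved the general case by establishing Lusztig's conjectures P1–P15 [L3] for a suitable monomial order, type by type:

- For equal parameters he uses Kazhdan–Lusztig positivity. This came from intersection cohomology and from computations of Alvis and du Cloux. It now also follows from Elias–Williamson [EW].
- For $B_n$ he uses the papers [BI, B, GI, G1].
- For $F_4$ he uses a computer calculation, and for $I_2(m)$ a calculation by hand.

That argument, updated by [EW], is the simplest proof of the full theorem that I know in the literature. For general parameters P1–P15 are still conjectural; see [DP].

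A uniform construction of a different kind is the monodromy of the Knizhnik–Zamolodchikov (KZ) equation [C, D, O2]. It maps $H$ to the group algebra, but its coefficients are entire functions of the $\log v_s$, whereas Theorem 1 requires Laurent polynomials over $\mathbb Q$.

### What is new

We prove Theorem 1 for all $W$ at once. We use no classification, computer calculation, positivity theorem, cells, $\mathbf a$-function or asymptotic ring, and no information about irreducible representations or splitting fields.

The map $\psi$ comes from the following statement, which I believe is new in this generality. Write the matrices of the $T_s$ in the Kazhdan–Lusztig basis, and let $\Omega$ be the $\mathbb Q$-algebra generated by their coefficient matrices (see §2).

**Theorem 2.** $\ \Omega=\mathbb Q[W]\oplus\operatorname{rad}\Omega$.

Then $\psi$ is the composite $H\to A\otimes\Omega\to A[W]$.

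The idea of considering $\Omega$ is Gyoja's [Gy]. It is a quotient of his $W$-graph algebra, whose radical he conjectured to have codimension $|W|$; see also [H]. We do not prove that conjecture. The equation in §4 is the eigenvalue problem for Dunkl operators in first-order form. Its monodromy and asymptotics were studied in [O1] and [RJ]. The new step is to combine the bar involution with a growth argument in the parameter of the equation (§§3, 5, 6).

We assume only basic facts on root systems and linear differential equations, and the theorems of Montel and Phragmén–Lindelöf.

## 2. Reduction to a limit of matrices

Part (b) follows from (a), since the determinant of $\psi$ in the standard bases specialises to $1$. It suffices to prove (a) for $F=\mathbb Q$, which we now assume.

Choose real numbers $L_s>0$, one for each indeterminate, linearly independent over $\mathbb Q$. Write the monomial $\prod v_s^{n_s}$ as $v^\gamma$, where $\gamma=\sum n_sL_s$. The bar involution is the ring automorphism of $H$ with $\overline{v^\gamma}=v^{-\gamma}$ and $\overline{T_s}=T_s^{-1}$. The Kazhdan–Lusztig basis $(C_w)$ [KL, L2] is an $A$-basis of $H$ such that
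$$C_w=\sum_y p_{y,w}T_y=\sum_y\overline{p_{y,w}}\;\overline{T_y},\qquad p_{y,w}\in\sum_{\gamma\le0}\mathbb Q\,v^\gamma. \tag{1}$$

We recall its construction, by induction on length. Write $\overline{T_w}-T_w=\sum_{l(y)<l(w)}r_yC_y$. Then $\overline{r_y}=-r_y$, so $r_y=q_y-\overline{q_y}$, where $q_y$ has only negative exponents. The element $C_w=T_w+\sum q_yC_y$ is bar-invariant and satisfies (1).

Let $M(h)$ be the matrix of left multiplication by $h\in H$ in this basis, and write
$$M(T_s)=\sum_\gamma v^\gamma M_{s,\gamma},$$
a finite sum with rational matrices $M_{s,\gamma}$. Let $\Omega$ be the unital $\mathbb Q$-algebra generated by all the $M_{s,\gamma}$. Then $M$ is a homomorphism $H\to A\otimes\Omega$. At $v_s=1$ it becomes the regular representation of $W$, and so gives an embedding $\iota:\mathbb Q[W]\to\Omega$.

Let $E$ be the complex left regular representation of $W$, with orthonormal basis $(e_w)$. We regard $\mathbb C[W]$ as a subalgebra of $\operatorname{End}E$.

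**Proposition 3.** *There are linear isomorphisms $J_n:\mathbb C^W\to E$ such that, for all $s$ and $\gamma$, the sequence $J_nM_{s,\gamma}J_n^{-1}$ converges to an element of $\mathbb C[W]$.*

**Proof of Theorems 1 and 2 from Proposition 3.** The map $b\mapsto\lim J_nbJ_n^{-1}$ is a trace-preserving homomorphism $\Omega\to\mathbb C[W]\subset\operatorname{End}E$. Hence the Gram matrix of the form $\operatorname{tr}(bb')$ on $\Omega$ has rank at most $|W|$. So the kernel $N$ of this form is a two-sided ideal of codimension at most $|W|$.

The form is nondegenerate on $\iota(\mathbb Q[W])$, since $\operatorname{tr}(\iota(x)\iota(y))=|W|\delta_{xy,1}$ for $x,y\in W$. Therefore
$$\Omega=\iota(\mathbb Q[W])\oplus N.$$
The projection $\operatorname{pr}:\Omega\to\mathbb Q[W]$ along $N$ is an algebra homomorphism with $\operatorname{pr}\circ\,\iota=\mathrm{id}$. Thus $\psi=(\mathrm{id}_A\otimes\operatorname{pr})\circ M$ satisfies (a).

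Finally, every element of $N$ is nilpotent, because its positive powers have trace zero. Since $\Omega/N$ is semisimple, $N=\operatorname{rad}\Omega$. ∎

The rest of the paper proves Proposition 3.

## 3. Separating exponentials

Let $U=\{z\mid\operatorname{Im}z>0\}$. A function has *exponential type* if $|f(z)|\le ce^{c|z|}$ on its domain, for some $c$. Let $\mathcal B(m)$ be the set of holomorphic functions of exponential type on $U$ such that $\limsup_{z\to x}|f(z)|\le m$ for every $x\in\mathbb R$. The constant $c$ may depend on $f$.

**Lemma 4.** *Let $f_\gamma\in\mathcal B(m)$ be indexed by finitely many distinct real numbers $\gamma$, and let $a\in\mathbb R$. If $\sum_\gamma e^{\gamma z}f_\gamma(z)=O(e^{a|z|})$ on $U$, then*
$$|f_\gamma(z)|\le m\,e^{a\operatorname{Im}z}\qquad\text{for all }\gamma\text{ and all }z\in U.$$
*In particular, if the sum vanishes identically, then so does every $f_\gamma$.*

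*Proof.* For $0\ne f\in\mathcal B(m)$ and $0<\theta<\pi$, consider the growth rate
$$h_f(\theta)=\limsup_{r\to\infty}r^{-1}\log|f(re^{i\theta})|.$$
Suppose $b>h_f(\theta)/\sin\theta$. Then $e^{ibz}f(z)$ is bounded on the ray $\arg z=\theta$. This ray cuts $U$ into two sectors of angle less than $\pi$, and by Phragmén–Lindelöf the function is bounded on both. Being bounded on $U$, it is bounded by its boundary bound $m$. Thus $|f(z)|\le me^{b\operatorname{Im}z}$ on $U$.

It follows that $\sigma(f)=h_f(\theta)/\sin\theta$ is finite and independent of $\theta$, and that $|f(z)|\le me^{\sigma(f)\operatorname{Im}z}$.

Discard those $f_\gamma$ that are zero. The term $e^{\gamma z}f_\gamma(z)$ has growth rate $\gamma\cos\theta+\sigma(f_\gamma)\sin\theta$. For all but finitely many $\theta$ these rates are distinct. The growth rate of the sum is then the largest of them, so each is at most $a$. Letting $\theta\to\pi/2$ gives $\sigma(f_\gamma)\le a$. For the last assertion let $a\to-\infty$. ∎

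## 4. The differential equation

This section is standard. We include proofs to fix the normalisations.

Let $V$ be the Euclidean reflection representation of $W$, so that $V^W=0$. Take roots of length $1$. Extend the inner product bilinearly to $V_{\mathbb C}$ and write $\alpha(x)=\langle\alpha,x\rangle$. Let $X\subset V_{\mathbb C}$ be the complement of the reflecting hyperplanes, and let $\mathcal C\subset V$ be the open fundamental chamber. Fix $\mu\in\mathcal C$. Put $k_\alpha=L_s/\pi$ when $s_\alpha$ is conjugate to $s$.

Define a linear function $Y$ and a $1$-form $\omega$, both with values in $\operatorname{End}E$, by
$$Y(x)e_w=\langle w\mu,x\rangle e_w,\qquad \omega=\sum_{\alpha>0}k_\alpha s_\alpha\frac{d\alpha}{\alpha}.$$
For $z\in\mathbb C$, consider the following equation for an $E$-valued function on $X$:
$$d\varphi=iz\,(dY-\omega)\,\varphi. \tag{2}$$
Since $wY(x)w^{-1}=Y(wx)$, it is invariant under $\varphi(x)\mapsto w\varphi(w^{-1}x)$.

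**Integrability.** The form $dY-\omega$ is closed, so we must check that its exterior square vanishes. Clearly $dY\wedge dY=0$. The mixed term $\sum k_\alpha\frac{d\alpha}{\alpha}\wedge[s_\alpha,dY]$ vanishes because $[s_\alpha,Y(x)]=-2\alpha(x)Y(\alpha)s_\alpha$.

Finally, $\omega\wedge\omega=\sum_\Pi\omega_\Pi\wedge\omega_\Pi$, where $\Pi$ runs over the planes spanned by roots and $\omega_\Pi$ is the part of $\omega$ with $\alpha\in\Pi$. Each summand is a $2$-form in two variables. Its contraction with the Euler field is the commutator of $\sum_{0<\alpha\in\Pi}k_\alpha s_\alpha$ with $\omega_\Pi$. This is zero, since that sum commutes with $s_\beta$ for every root $\beta\in\Pi$. So each summand vanishes.

Let $\mathcal S_z$ be the space of solutions of (2) on $\mathcal C$. Evaluation at any point of $\mathcal C$ identifies it with $E$. We use two facts about transport of solutions along paths.

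- Along a fixed path, transport is entire in $z$ and of exponential type, by Gronwall's inequality.
- For real $z$, transport inside $\mathcal C$ is unitary, because the $s_\alpha$ and the $Y(x)$, $x\in V$, are Hermitian.

The sets
$$X^\pm=\{x\in X\mid \pm\operatorname{Im}\alpha(x)\ge0\text{ for all }\alpha>0\}$$
contain all real chambers and are star-shaped about $\pm i\mu$. So each $\varphi\in\mathcal S_z$ has well-defined continuations $\varphi^\pm$ to $X^\pm$. Define operators on $\mathcal S_z$ by
$$(T_w^\pm\varphi)(x)=w\,\varphi^\pm(w^{-1}x)\qquad(x\in\mathcal C).$$

**Lemma 5.** *The assignments $v^\gamma\mapsto e^{\gamma z}$ and $T_w\mapsto T_w^+$ make $\mathcal S_z$ an $H$-module, in which $\overline{T_w}$ acts as $T_w^-$.*

*Proof.* Let $p\in V$ lie on exactly one reflecting hyperplane, with positive root $\beta$. A small half-circle $p+\zeta\beta$, where $|\zeta|=\varepsilon$ and $\pm\operatorname{Im}\zeta\ge0$, is homotopic in $X$, with fixed endpoints, to a path in $X^\pm$. To see this, deform its imaginary part $(\operatorname{Im}\zeta)\beta$ linearly to $(\operatorname{Im}\zeta)\mu$.

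Let $s\in S$ have simple root $\alpha$. Then $T_s^\pm$ can be computed along such a half-circle $p+\zeta\alpha$ from $\mathcal C$ to $s\mathcal C$. If $l(sw)>l(w)$, then $w^{-1}\alpha>0$, so $w^{-1}$ maps this half-circle to one of the same kind. Hence $(T_w^\pm\varphi)^\pm(x)=w\varphi^\pm(w^{-1}x)$ for $x\in s\mathcal C$, which gives $T_s^\pm T_w^\pm=T_{sw}^\pm$.

It remains to prove
$$T_s^+T_s^-=1,\qquad (T_s^+-e^{L_sz})(T_s^++e^{-L_sz})=0.$$
By analyticity we may take $z$ real. On the line $p+\zeta\alpha$, equation (2) has at most a simple pole at $\zeta=0$, with residue $Q=-izk_\alpha s$. No two eigenvalues of $Q$ differ by a nonzero integer. So there is a unique fundamental matrix $G(\zeta)\zeta^Q$ with $G$ holomorphic near $0$ and $G(0)=1$. Invariance under $s$ and uniqueness give $sG(-\zeta)s=G(\zeta)$.

In this basis of solutions, $T_s^\pm$ therefore has the matrix $s\,e^{\pm\pi iQ}=s\exp(\pm L_sz\,s)$. Both relations follow. ∎

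## 5. A solution with orthonormal translates

**Lemma 6.** *There are solutions $\varphi_z\in\mathcal S_z$, for $\operatorname{Im}z\ge0$, with the following properties.*

(i) *The function $z\mapsto\varphi_z(\mu)$ is continuous on $\overline U$, holomorphic on $U$, and of exponential type.*

(ii) *Let $x\in\mathcal C$. For real $z>0$, the vectors $(T_w\varphi_z)(x)$, $w\in W$, are orthonormal. For real $z<0$, the vectors $(\overline{T_w}\varphi_z)(x)$ are orthonormal.*

*Proof.* We construct a solution asymptotic to the plane wave $e^{iz\langle\mu,x\rangle}e_1$. Put $\varphi=e^{iz\langle\mu,x\rangle}u$ and $D(x)=\langle\mu,x\rangle-Y(x)$. Then (2) becomes
$$du+iz\,(dD+\omega)\,u=0. \tag{3}$$
We have
$$D(x)e_1=0,\qquad D(x)e_{s_\alpha}=2\alpha(\mu)\alpha(x)e_{s_\alpha},\qquad D(\mu)e_w=\tfrac12|\mu-w\mu|^2e_w.$$
In particular $D(\mu)\ge\delta$ on $e_1^\perp$, for some $\delta>0$. The function
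$$g(x)=e_1-\sum_{\alpha>0}\frac{k_\alpha}{2\alpha(\mu)\alpha(x)}\,e_{s_\alpha}$$
satisfies $(dD)g=-\omega e_1$. It is thus an approximate solution of (3), with error
$$\eta:=dg+iz(dD+\omega)g=dg+iz\,\omega\,(g-e_1).$$
The coefficients of $\eta$ are homogeneous of degree $-2$ in $x$.

*Construction and proof of (i).* On the ray $x=t\mu$, equation (3) reads
$$u'=-iz\,(D(\mu)+\kappa/t)\,u,\qquad \kappa=\sum_{\alpha>0}k_\alpha s_\alpha.$$
Write $(\cdot,\cdot)$ for the Hermitian product on $E$, and $u_\perp$ for the component of $u$ orthogonal to $e_1$. Since $(\kappa e_1,e_1)=0$,
$$\big((D(\mu)+\kappa/t)u,u\big)\ \ge\ \delta|u_\perp|^2-\frac{2\|\kappa\|}{t}|u_\perp||u|\ \ge\ -\frac{c}{t^2}|u|^2,$$
where $c=\|\kappa\|^2/\delta$. So for $\operatorname{Im}z\ge0$ every solution satisfies $(|u|^2)'\ge-2c(\operatorname{Im}z)t^{-2}|u|^2$. Hence the transport $P_z(t)$ of (3) from $t\mu$ back to $\mu$ has norm at most $e^{c\operatorname{Im}z}$, for all $t\ge1$. It follows that
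$$\frac{d}{dt}\big(P_z(t)g(t\mu)\big)=P_z(t)\,\eta_{t\mu}(\mu)=O\big((1+|z|)\,e^{c\operatorname{Im}z}\,t^{-2}\big).$$
Thus the limit
$$u_z(\mu):=\lim_{t\to\infty}P_z(t)g(t\mu)$$
exists, uniformly on compact subsets of $\overline U$, and $|u_z(\mu)|\le e^{c\operatorname{Im}z}$. Let $u_z$ be the solution of (3) with this value at $\mu$. Then $\varphi_z=e^{iz\langle\mu,x\rangle}u_z$ satisfies (i).

*Proof of (ii).* Fix $z>0$. For $r\ge1$, let $u^r$ be the solution of (3) on $X^+$ that equals $g$ at $ir\mu$. For $w\in W$, consider the segment
$$x(\tau)=r\big((1-\tau)i\mu+\tau w^{-1}\mu\big),\qquad 0\le\tau\le1,$$
which lies in $X^+$. Along it, (3) reads
$$u'=\big(-zrD(\mu)-izrD(w^{-1}\mu)-iz\,\omega(x')\big)u.$$
The first operator is negative semidefinite and the second is skew-Hermitian. The third is bounded and independent of $r$. So forward transport between any two points of the segment is bounded independently of $r$. By homogeneity, $\eta(x')=O(1/r)$ on the segment. Variation of constants now gives
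$$u^r(rw^{-1}\mu)=g(rw^{-1}\mu)+O(1/r)=e_1+O(1/r). \tag{4}$$

Put $\varphi^r=e^{iz\langle\mu,x\rangle}u^r$. By (4) with $w=1$, we have $u^r(\mu)=P_z(r)g(r\mu)+O(1/r)$. Hence $\varphi^r\to\varphi_z$ in $\mathcal S_z$ as $r\to\infty$. By (4) for general $w$,
$$(T_w^+\varphi^r)(r\mu)=e^{izr\langle w\mu,\mu\rangle}e_w+O(1/r).$$
The Gram matrix of these vectors tends to the identity. Since transport in $\mathcal C$ is unitary, this Gram matrix is unchanged if we evaluate at a fixed $x\in\mathcal C$ instead of at $r\mu$. Letting $r\to\infty$ proves (ii) for $z>0$.

For $z<0$, use $X^-$ and start at $-ir\mu$. The first operator becomes $zrD(\mu)$, which is again negative semidefinite. The same argument then applies to the operators $T_w^-=\overline{T_w}$. ∎

## 6. Proof of Proposition 3

For $0<t\le1$ and $z\in\overline U$, let $\Psi_t(z):\mathbb C^W\to E$ be the matrix with columns $(C_w\varphi_z)(t\mu)$, $w\in W$. Let $\rho_{s,t}(z)\in\operatorname{End}E$ be the action of $T_s$ on $\mathcal S_z$, transferred to $E$ by evaluation at $t\mu$. By Lemma 5,
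$$\rho_{s,t}(z)\,\Psi_t(z)=\Psi_t(z)\sum_\gamma e^{\gamma z}M_{s,\gamma}. \tag{5}$$
We make three observations.

**(A)** *The entries of $\Psi_t$ lie in $\mathcal B(m_0)$, with $m_0$ independent of $t$.*

For each $t$ they are continuous on $\overline U$, holomorphic on $U$ and of exponential type, by Lemma 6(i) and the properties of transport. For $z>0$, use the first expression for $C_w$ in (1). For $z<0$, use the second. In both cases Lemma 6(ii) expresses $(C_w\varphi_z)(t\mu)$ in an orthonormal basis, and the coefficients are fixed linear combinations of numbers $e^{\gamma|z|}$ with $\gamma\le0$. These are bounded independently of $z$ and $t$.

**(B)** *The function $\Delta(z)=\det\Psi_t(z)$ is independent of $t$ and is not identically zero on $U$.*

We have $\operatorname{tr}s_\alpha=0$ on $E$, and $\sum_ww\mu=0$. So $dY-\omega$ has trace zero, and Liouville's formula shows that $\Delta$ is independent of $t$. By Lemma 6(ii), $\Delta(z)\neq0$ for real $z>0$. By continuity it is also nonzero at nearby points of $U$.

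**(C)** *We have $\|\rho_{s,t}(z)\|\le e^{a_0|z|}$, with $a_0$ independent of $t$. As $t\to0$, the operator $\rho_{s,t}(z)$ tends to an element $\rho_{s,0}(z)$ of $\mathbb C[W]$.*

Fix a path in $X^+$ from $\mu$ to $s\mu$. Rescaling $x$ by $t$ shows that $\rho_{s,t}(z)$ is $s$ times the transport along this path of
$$d\varphi=iz\,(t\,dY-\omega)\,\varphi.$$
This transport is continuous in $t\in[0,1]$, and Gronwall's inequality gives the bound. At $t=0$ we get the KZ equation. Its coefficients lie in the algebra $\mathbb C[W]$, and therefore so does its transport.

Now let $\operatorname{adj}$ denote the adjugate matrix, and put
$$B_{s,\gamma,t}(z)=\Psi_t(z)\,M_{s,\gamma}\,\operatorname{adj}\Psi_t(z).$$
By (A), its entries lie in $\mathcal B(m)$ with $m$ independent of $t$. By (5),
$$\sum_\gamma e^{\gamma z}B_{s,\gamma,t}(z)=\Delta(z)\,\rho_{s,t}(z). \tag{6}$$
By (A), (B) and (C), the right side is $O(e^{a|z|})$ with $a$ independent of $t$. Lemma 4 therefore bounds every entry of $B_{s,\gamma,t}(z)$ by $me^{a\operatorname{Im}z}$, uniformly in $t$.

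By Montel's theorem there is a sequence $t_n\to0$ along which all the $B_{s,\gamma,t_n}$ converge locally uniformly on $U$. The limits $B_{s,\gamma}$ satisfy the same bound, so their entries lie in $\mathcal B(m)$. From (6) and (C),
$$\sum_\gamma e^{\gamma z}B_{s,\gamma}(z)=\Delta(z)\,\rho_{s,0}(z)\in\mathbb C[W].$$
Let $\ell$ be any linear form on $\operatorname{End}E$ that vanishes on $\mathbb C[W]$. The last assertion of Lemma 4 gives $\ell(B_{s,\gamma})=0$ for every $\gamma$. Hence $B_{s,\gamma}(z)\in\mathbb C[W]$ for all $z\in U$.

Finally, choose $z_0\in U$ with $\Delta(z_0)\ne0$, and put $J_n=\Psi_{t_n}(z_0)$. Then
$$J_nM_{s,\gamma}J_n^{-1}=\frac{B_{s,\gamma,t_n}(z_0)}{\Delta(z_0)}\ \longrightarrow\ \frac{B_{s,\gamma}(z_0)}{\Delta(z_0)}\in\mathbb C[W].$$
This proves Proposition 3, and with it Theorems 1 and 2. ∎

**Remark.** Geck also states Theorem 1 for a weight function with values in any abelian group $\Gamma$ such that $F[\Gamma]$ is a domain. This follows by extending scalars along $A\to F[\Gamma]$. Property (a) is preserved, and it implies (b) as in §2.

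## References

[B] C. Bonnafé, Two-sided cells in type $B$ (asymptotic case), *J. Algebra* 304 (2006), 216–236.

[BI] C. Bonnafé and L. Iancu, Left cells in type $B_n$ with unequal parameters, *Represent. Theory* 7 (2003), 587–609.

[C] I. Cherednik, Monodromy representations for generalized Knizhnik–Zamolodchikov equations and Hecke algebras, *Publ. RIMS* 27 (1991), 711–726.

[D] C. F. Dunkl, Differential-difference operators and monodromy representations of Hecke algebras, *Pacific J. Math.* 159 (1993), 271–298.

[DP] F. Dos Santos and J. Parkinson, Cells, cacti, and the asymptotic algebra, arXiv:2611.07439.

[EW] B. Elias and G. Williamson, The Hodge theory of Soergel bimodules, *Ann. of Math.* 180 (2014), 1089–1136.

[G1] M. Geck, Relative Kazhdan–Lusztig cells, *Represent. Theory* 10 (2006), 481–524.

[G2] M. Geck, On Iwahori–Hecke algebras with unequal parameters and Lusztig's isomorphism theorem, *Pure Appl. Math. Q.* 7 (2011), 587–620; arXiv:0711.2522.

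[GI] M. Geck and L. Iancu, Lusztig's $a$-function in type $B_n$ in the asymptotic case, *Nagoya Math. J.* 182 (2006), 199–240.

[Gy] A. Gyoja, On the existence of a $W$-graph for an irreducible representation of a Coxeter group, *J. Algebra* 86 (1984), 422–438.

[H] J. Hahn, $W$-graphs and Gyoja's $W$-graph algebra, arXiv:1405.4794.

[KL] D. Kazhdan and G. Lusztig, Representations of Coxeter groups and Hecke algebras, *Invent. Math.* 53 (1979), 165–184.

[L1] G. Lusztig, On a theorem of Benson and Curtis, *J. Algebra* 71 (1981), 490–498.

[L2] G. Lusztig, Left cells in Weyl groups, in *Lie Group Representations I*, Lecture Notes in Math. 1024, Springer, 1983, 99–111.

[L3] G. Lusztig, *Hecke Algebras with Unequal Parameters*, CRM Monograph Series 18, Amer. Math. Soc., 2003.

[O1] E. M. Opdam, Dunkl operators, Bessel functions and the discriminant of a finite Coxeter group, *Compositio Math.* 85 (1993), 333–373.

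[O2] E. M. Opdam, A remark on the irreducible characters and fake degrees of finite real reflection groups, *Invent. Math.* 120 (1995), 447–454.

[RJ] M. Rösler and M. de Jeu, Asymptotic analysis for the Dunkl kernel, arXiv:math/0202083.
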